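# A short proof of Swanson's theorem on the median of independent Brownian motions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Swanson proved that the median of $n$ independent Brownian motions, multiplied by $\sqrt n$, converges weakly to a Gaussian process. We give a short, elementary proof. Tightness, the main difficulty, follows by comparing the median with an average of neighbouring order statistics. The argument also gives the optimal increment bound, with exponent $1/4$, that Swanson conjectured.

## 1. Introduction

Write $x_{(1)}\le\dots\le x_{(n)}$ for the ordered coordinates of $x\in\mathbb R^n$, and put $k=\lfloor (n+1)/2\rfloor$. Let $B_1,B_2,\dots$ be independent standard Brownian motions started at $0$. Their scaled median is
$$X_n(t)=\sqrt n\,\bigl(B_1(t),\dots,B_n(t)\bigr)_{(k)} .$$
We give $C[0,\infty)$ the topology of uniform convergence on compact sets.

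**Theorem 1** (Swanson [1, Theorem 2.1], stated there for odd $n$). *As $n\to\infty$, $X_n$ converges weakly in $C[0,\infty)$ to a centered Gaussian process $X$ with $X(0)=0$ and*
$$E[X(s)X(t)]=\sqrt{st}\,\arcsin\frac{s\wedge t}{\sqrt{st}},\qquad s,t>0. \tag{1}$$
*Almost surely, $X$ is locally Hölder continuous with every exponent $\gamma\in(0,1/4)$.*

### Previous proofs

I know of three proofs.

- **Swanson [1]** conditions on the median, reduces the problem to a random walk, and estimates the parameters of that walk by Taylor expansion. After treating three regimes of jump size separately, he obtains
$$P\bigl(X_n(1+\delta)-X_n(1)>\varepsilon\bigr)\le C_p(\varepsilon^{-1}\delta^{1/6})^p \tag{2}$$
for $p>2$, $n\ge3$, $0<\varepsilon<1$ and small $\delta$. He conjectures, after his Lemma 3.3, that $1/6$ can be replaced by $1/4$. In [2] he adapts the method to other quantiles, for particles with a smooth initial density.

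- **Kuelbs and Zinn [4, 5]** start from the empirical-process central limit theorem of Kuelbs, Kurtz and Zinn [3] and invert it by Vervaat's method. That central limit theorem fails on $[0,T]$ for Brownian motion started at $0$, so they need a further argument near $t=0$.

- **Kevei and Mason [6, 7]** deduce the theorem from a strong approximation of the time-dependent empirical process and a uniform Bahadur–Kiefer representation.

The last two approaches prove more than Theorem 1. In particular, they cover all $n$, apply to fractional Brownian motion, and are uniform over compact sets of quantile levels.

### What is new

The contribution of this paper is a direct proof of the following estimate, from which Theorem 1 follows by routine arguments.

**Theorem 2.** *For every $p\ge2$ there is a constant $C_p$ such that, for all $n\ge1$ and $0\le s<t$,*
$$\|X_n(t)-X_n(s)\|_p\le C_p\,\bigl(t(t-s)\bigr)^{1/4}.$$

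By Markov's inequality, this gives (2) with the conjectured exponent $1/4$. To my knowledge the estimate is new. It is optimal up to the constant (Section 4).

A single argument covers all $n$, $s$ and $t$. It needs no conditional law of the median, no jump regimes, no empirical-process theory and no special treatment of $t=0$.

The idea is as follows. Over a short time $\delta$, an average of $m$ order statistics moves by at most about $\sqrt{\delta/m}$, because it is an $m^{-1/2}$-Lipschitz function of the particles. At a fixed time, the average of the $m$ order statistics next to the median differs from the median by a constant plus an error of order $\sqrt m/n$. For $m\approx n\sqrt\delta$, both quantities are of order $\delta^{1/4}/\sqrt n$.

Replacing a tagged particle or a current by a spatial average is a familiar device for interacting particle systems; see Rost and Vares [8] and Dembo and Tsai [9]. Lemmas 3 and 4 and the argument for finite-dimensional convergence are classical. Their short proofs are included.

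### Conventions and standard tools

Throughout, $p\ge2$, and $A\lesssim B$ means $A\le CB$ with $C$ depending only on $p$. We write $\Phi$ for the standard normal distribution function and put $\Psi=\Phi-\frac12$. Besides the multivariate central limit theorem, we use two textbook results.

**(MZ)** *Marcinkiewicz–Zygmund inequality* [10, §10.3]. If $\xi_1,\xi_2,\dots$ are i.i.d. and centered, then $\|\xi_1+\dots+\xi_i\|_p\lesssim\sqrt i\,\|\xi_1\|_p$.

**(K)** *Kolmogorov's criteria* [11, Problem 2.4.11 and Theorem 2.2.8]. Let $Y_n$ be continuous processes with $\sup_n\|Y_n(0)\|_p<\infty$, and let $\alpha>1/p$. Suppose that for every $T$ there is a constant $K_T$ with $\|Y_n(t)-Y_n(s)\|_p\le K_T|t-s|^\alpha$ for all $n$ and all $s,t\le T$. Then $(Y_n)$ is tight in $C[0,\infty)$, and each $Y_n$ is almost surely locally Hölder continuous with every exponent below $\alpha-1/p$.

## 2. The medians of two correlated Gaussian samples

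Let $G$ and $G^*$ be independent standard Gaussian vectors in $\mathbb R^n$, and set
$$G^\theta=G\cos\theta+G^*\sin\theta .$$
Each $G^\theta$ is again a standard Gaussian vector. The first lemma is the rotation argument of Maurey and Pisier [12].

**Lemma 3.** *If $f:\mathbb R^n\to\mathbb R$ is $L$-Lipschitz for the Euclidean norm and $\theta\ge0$, then $\|f(G^\theta)-f(G)\|_p\lesssim L\theta$.*

*Proof.* By mollification we may assume that $f$ is smooth, with $|\nabla f|\le L$. Then
$$f(G^\theta)-f(G)=\int_0^\theta\bigl\langle\nabla f(G^u),\,G^{u+\pi/2}\bigr\rangle\,du .$$
The vectors $G^u$ and $G^{u+\pi/2}$ are independent. So, given $G^u$, the integrand is centered normal with variance at most $L^2$. Its $L^p$ norm is therefore $\lesssim L$, and Minkowski's inequality finishes the proof. ∎

Put $U_0=0$ and $U_j=\Phi(G_{(j)})$ for $1\le j\le n$. Then $U_1,\dots,U_n$ are the order statistics of $n$ independent uniform variables on $[0,1]$.

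**Lemma 4.** *For $0\le i\le k$,*
$$\Bigl\|U_k-U_{k-i}-\frac{i}{n+1}\Bigr\|_p\lesssim\frac{\sqrt i}{n}.$$

*Proof.* Let $0=S_0,S_1,S_2,\dots$ be the partial sums of independent exponential variables with mean $1$. The vector $(S_1,\dots,S_{n+1})$ has density $e^{-s_{n+1}}$ on $\{0<s_1<\dots<s_{n+1}\}$. Hence $V=(S_j/S_{n+1})_{0\le j\le n}$ is independent of $S_{n+1}$ and has the law of $(U_j)_{0\le j\le n}$. Since $S_j=V_jS_{n+1}$ and $ES_{n+1}=n+1$,
$$(n+1)(V_k-V_{k-i})-i=E\bigl[S_k-S_{k-i}-i\;\big|\;V\bigr].$$
By Jensen's inequality and (MZ), the right side has $L^p$ norm $\lesssim\sqrt i$. ∎

The next proposition is the main step.

**Proposition 5.** *Let $n\ge1$ and $0\le\theta\le\pi$. Let $M=G_{(k)}$ and $M'=(G^\theta)_{(k)}$ be the medians of $G$ and $G^\theta$. Then*
$$\|M'-M\|_p\lesssim\sqrt{\theta/n}\qquad\text{and}\qquad\|M\|_p\lesssim 1/\sqrt n .$$

*Proof.* We may assume $\theta>0$. Sorting is a Euclidean contraction:
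$$\sum_j\bigl(x_{(j)}-y_{(j)}\bigr)^2\le\sum_j(x_j-y_j)^2. \tag{3}$$
Indeed, after expanding the squares, this is the rearrangement inequality $\sum_j x_jy_j\le\sum_j x_{(j)}y_{(j)}$.

*Step 1: averaging.* Let $m=\lceil k\theta/\pi\rceil$. Then $1\le m\le k$, $m\ge n\theta/(2\pi)$ and $m-1\le n\theta$. Define
$$f(x)=\frac1m\sum_{i=0}^{m-1}\Phi\bigl(x_{(k-i)}\bigr).$$
Since $\Phi$ is $1$-Lipschitz, (3) and the Cauchy–Schwarz inequality show that $f$ is $m^{-1/2}$-Lipschitz. By Lemma 3,
$$\|f(G^\theta)-f(G)\|_p\lesssim\frac{\theta}{\sqrt m}.$$
Averaging Lemma 4 over $i=0,\dots,m-1$ gives
$$\|\Phi(M)-f(G)-c\|_p\lesssim\frac{\sqrt{m-1}}{n},\qquad\text{where } c=\frac{m-1}{2(n+1)}.$$
The same bound holds for $\Phi(M')-f(G^\theta)-c$, because $G^\theta$ has the law of $G$. The constant $c$ cancels on subtraction, so
$$\|\Phi(M')-\Phi(M)\|_p\lesssim\frac{\theta}{\sqrt m}+\frac{\sqrt{m-1}}{n}\lesssim\sqrt{\frac\theta n}. \tag{4}$$

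*Step 2: removing $\Phi$.* For all real $a$ and $b$,
$$|a-b|\le5\,|\Phi(a)-\Phi(b)|+5\,|a-b|\,\bigl(|\Psi(a)|+|\Psi(b)|\bigr). \tag{5}$$
To see this, note that $\Phi'>1/5$ on $[-1,1]$. If $a,b\in[-1,1]$, the first term suffices. Otherwise $|\Psi(a)|+|\Psi(b)|\ge\Psi(1)>1/5$, and the second term suffices.

Lemma 4 with $i=k$, together with $\bigl|\frac{k}{n+1}-\frac12\bigr|\le\frac1n$, gives
$$\|\Psi(M')\|_{2p}=\|\Psi(M)\|_{2p}\lesssim1/\sqrt n. \tag{6}$$
The median is $1$-Lipschitz by (3), so Lemma 3 gives $\|M'-M\|_{2p}\lesssim\theta$. Now take $(a,b)=(M',M)$ in (5). By (4), (6) and the Cauchy–Schwarz inequality,
$$\|M'-M\|_p\lesssim\sqrt{\theta/n}+\theta/\sqrt n\lesssim\sqrt{\theta/n}.$$

Finally, at least $n/2$ indices $j$ satisfy $|G_j|\ge|M|$. Hence $M^2\le\frac2n\sum_jG_j^2$, and so $\|M\|_{2p}\lesssim1$. Taking $(a,b)=(M,0)$ in (5) gives $|M|\le5(1+|M|)\,|\Psi(M)|$. By (6) and the Cauchy–Schwarz inequality, $\|M\|_p\lesssim1/\sqrt n$. ∎

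## 3. Proofs of the theorems

### Proof of Theorem 2

Define $\theta\in(0,\pi/2]$ by $\cos\theta=\sqrt{s/t}$. Then $\sqrt t\,G^\theta=\sqrt s\,G+\sqrt{t-s}\,G^*$, so
$$\Bigl(\bigl(B_j(s)\bigr)_{j\le n},\ \bigl(B_j(t)\bigr)_{j\le n}\Bigr)\overset{d}{=}\bigl(\sqrt s\,G,\ \sqrt t\,G^\theta\bigr). \tag{7}$$
Therefore $X_n(t)-X_n(s)$ has the law of $\sqrt{nt}\,\bigl[(M'-M)+(1-\cos\theta)M\bigr]$. By Proposition 5 and $1-\cos\theta\le\theta$,
$$\|X_n(t)-X_n(s)\|_p\lesssim\sqrt t\,\bigl(\sqrt\theta+\theta\bigr)\lesssim\sqrt{t\theta}.$$
It remains to note that $t\theta\le\frac\pi2\,t\sin\theta=\frac\pi2\sqrt{t(t-s)}$. ∎

### Proof of Theorem 1

*Tightness.* Each $X_n$ is continuous by (3), and $X_n(0)=0$. By Theorem 2 with $p=8$ and (K), the sequence $(X_n)$ is tight in $C[0,\infty)$.

*Finite-dimensional distributions.* For $t>0$ and $x\in\mathbb R$, put
$$Z_n(t,x)=\sqrt{\frac{2\pi t}{n}}\,\Bigl(k-\#\{j\le n: B_j(t)\le x/\sqrt n\}\Bigr).$$
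Then $X_n(t)\le x$ if and only if $Z_n(t,x)\le0$.

The difference $Z_n(t,0)-Z_n(t,x)$ is a constant multiple of a binomial variable. Its mean is $\sqrt{2\pi nt}\,\Psi(x/\sqrt{nt})$, which tends to $x$. Its variance is at most $2\pi t\,|\Psi(x/\sqrt{nt})|$, which tends to $0$. Since $|k-n/2|\le1/2$, it follows that
$$Z_n(t,x)=Z_n(t,0)-x+o_P(1)=\sqrt{\frac{\pi t}{2n}}\,\sum_{j=1}^n\operatorname{sgn}B_j(t)-x+o_P(1).$$

Fix $t_1,\dots,t_d>0$ and $x_1,\dots,x_d\in\mathbb R$. By the multivariate central limit theorem, $(Z_n(t_i,x_i))_{i\le d}$ converges in law to $(Z(t_i)-x_i)_{i\le d}$. Here $Z$ is centered Gaussian with
$$E[Z(s)Z(t)]=\frac\pi2\sqrt{st}\;E\bigl[\operatorname{sgn}B_1(s)\operatorname{sgn}B_1(t)\bigr].$$
Let $s\le t$ and $\theta=\arccos\sqrt{s/t}$. By (7) and the rotational invariance of $(G_1,G_1^*)$, the two signs differ with probability $\theta/\pi$. The covariance is therefore $\sqrt{st}\,(\pi/2-\theta)$, which is (1). Since no $Z(t_i)$ has an atom,
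$$P\bigl(X_n(t_i)\le x_i\ \ \forall i\bigr)=P\bigl(Z_n(t_i,x_i)\le0\ \ \forall i\bigr)\longrightarrow P\bigl(Z(t_i)\le x_i\ \ \forall i\bigr).$$
Together with tightness, this shows that $X_n$ converges weakly in $C[0,\infty)$ to a continuous centered Gaussian process $X$ with $X(0)=0$ and covariance (1).

*Hölder continuity.* By Fatou's lemma for convergence in law, $X$ also satisfies the bound of Theorem 2 for every $p$. By (K), it is almost surely locally Hölder continuous with every exponent below $1/4-1/p$, for each $p>4$. Let $p\to\infty$ through the integers. ∎

## 4. Two complements

Neither of the following is needed for the proofs above.

### Theorem 2 is optimal

Let $0\le s<t$ and $\theta=\arccos\sqrt{s/t}$. Formula (1) gives
$$E|X(t)-X(s)|^2=t\Bigl[\frac\pi2(1-\cos\theta)^2+2\theta\cos\theta\Bigr]\ge\frac\pi8\,t\sin\theta=\frac\pi8\sqrt{t(t-s)}.$$
For the inequality, use the first term in the bracket if $\cos\theta\le1/2$, and the second otherwise. By Fatou's lemma, for every $p\ge2$,
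$$\liminf_{n\to\infty}\|X_n(t)-X_n(s)\|_p\ge\sqrt{\pi/8}\;\bigl(t(t-s)\bigr)^{1/4}.$$

### Other Gaussian processes

Proposition 5 involves only two Gaussian samples, so the proof needs neither the Markov property nor self-similarity. The following extension includes fractional Brownian motion, a case raised in [1] and settled in [5, 7].

**Corollary 6.** *Let $\xi$ be a continuous centered Gaussian process on $[0,T]$ with $\|\xi(t)-\xi(s)\|_2\le K|t-s|^H$ for some $K$ and some $H\in(0,1]$. Let $\sigma(t)$ be its standard deviation and $\rho(s,t)$ its correlation function, with $\rho(s,t)=1$ if $\sigma(s)\sigma(t)=0$. Let $Y_n$ be $\sqrt n$ times the pointwise median of $n$ independent copies of $\xi$.*

*Then $Y_n$ converges weakly in $C[0,T]$ to a centered Gaussian process with covariance $\sigma(s)\sigma(t)\arcsin\rho(s,t)$. The limit is almost surely Hölder continuous with every exponent below $H/2$.*

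*Proof.* Fix $s$ and $t$, labelled so that $a=\sigma(s)\le b=\sigma(t)$. Put $\theta=\arccos\rho(s,t)$ and $D=\|\xi(t)-\xi(s)\|_2$. The samples at times $s$ and $t$ have the joint law of $(aG,bG^\theta)$, and
$$D^2=(b-a)^2+4ab\sin^2(\theta/2).$$
Hence $a\theta\le\pi D/2$ and $b-a\le\min(b,D)\le\sqrt{bD}$. Write $bM'-aM=a(M'-M)+(b-a)M'$. Proposition 5 gives
$$\|Y_n(t)-Y_n(s)\|_p\lesssim a\sqrt\theta+(b-a)\lesssim\sqrt{bD}\le\bigl(K\max\sigma\bigr)^{1/2}\,|t-s|^{H/2},$$
and also $\|Y_n(0)\|_p\lesssim\sigma(0)$. The proof of Theorem 1 now applies, with $p>2/H$ and with $\sigma(t)$ in place of $\sqrt t$. At times with $\sigma(t)=0$, we have $Y_n(t)=0$ almost surely. ∎
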